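\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\bbQ}}
\newcommand{\Fb}{\overline{\bbF}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gtwo}{\Gamma^{(2)}}
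\newcommand{\Lt}{\widetilde{\Lambda}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{Azumaya algebras and the primes which ramify in Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinburg, Reid, and Stover attached a quaternion algebra to the canonical component of a one cusped hyperbolic $3$-manifold. If it extends to an Azumaya algebra, then the quaternion algebras of the Dehn fillings ramify over only finitely many primes. They conjectured a converse for knots, and Miller conjectured one for once punctured torus bundles.

We determine, with finitely many exceptions, the primes which ramify in the orbifold Dehn fillings of an arbitrary one cusped manifold, for both the usual and the invariant quaternion algebra. The answer involves a second obstruction, which comes from roots of the peripheral eigenvalues. We deduce the main statement of Miller's conjecture and disprove its sharper form, and we show that the converse fails for general one cusped manifolds. With several cusps, we show that the set of ramified primes can be empty and can be cofinite.
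\end{abstract}

\maketitle

\section{Introduction}

The quaternion algebra of a closed hyperbolic $3$-manifold is determined by its trace field and a finite set of ramified places. Chinburg--Reid--Stover \cite{CRS} discovered that, as one runs through the Dehn fillings of a knot complement, these algebras are specializations of a single algebra over the function field of the character variety. Miller \cite{Miller} developed the theory for once punctured torus bundles. Both works give conditions which confine the ramification to finitely many rational primes, and both leave open what happens otherwise. In this paper we answer this question for every manifold with one cusp.

Let $M$ be a cusped orientable hyperbolic $3$-manifold of finite volume and let $\Gamma=\pi_1(M)$. Throughout, $\Delta$ denotes either $\Gamma$ or the subgroup $\Gtwo$ generated by squares. As in \cite{Miller,Rouse2}, Dehn filling coefficients need not be coprime, so a filling $M(\gamma)$ may be an orbifold. When $M(\gamma)$ is closed and hyperbolic, let $A_\Delta(\gamma)$ be the quaternion algebra spanned by the holonomy of $\Delta$ over its trace field. For $\Delta=\Gamma$ this is the algebra studied in \cite{CRS,Miller}, and for $\Delta=\Gtwo$ it is the invariant quaternion algebra. We study the set
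$$S_\Delta=\{p\text{ prime}\mid A_\Delta(\gamma)\text{ ramifies at a place above $p$ for some }\gamma\}.$$

Suppose that $M$ has one cusp. The traces of $\Delta$ on a canonical component generate the function field of a smooth projective curve $C$ over a number field $k$, and this field carries the \emph{tautological algebra} $\cA_\Delta$. There are finitely many points $P\in C(\Qb)$ at which the tame symbol $\theta_P\in k(P)^*/k(P)^{*2}$ of $\cA_\Delta$ is non-trivial. We call these \emph{ramification points}. The algebra extends to an Azumaya algebra over $C$ exactly when there are none.

If $\cA_\Gamma$ extends then $S_\Gamma$ is finite \cite[Thm 1.1]{CRS}. If it does not, a theorem of Harari \cite{Harari} gives algebraic characters whose algebras ramify over infinitely many primes, but it does not say that these characters are geometric. Chinburg--Reid--Stover conjectured that, for knots failing their condition on the Alexander polynomial, Dehn fillings account for this ramification; see \cite[Conj 6.7]{CRS} and the formulation in \cite[Conj 1.1]{Rouse2}. Miller conjectured that $S_\Gamma$ is infinite for every once punctured torus bundle whose algebra does not extend, and that the $d/0$-fillings suffice \cite[Conj 8.2]{Miller}. Rouse proved that $S_\Gamma$ is infinite for the knot $7_4$ and for an infinite family of twist knots \cite{Rouse,Rouse2}.

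The general answer needs one more invariant. Let $\Lambda\cong\bbZ^2$ be the peripheral subgroup. On Thurston's deformation space each $\gamma\in\Lambda$ has a complex length $u_\gamma$, and by linearity so does each $\nu\in\Lambda\otimes\bbQ$. The functions $e^{u_\gamma}$ are rational on a double cover $\widehat C$ of $C$. We define the \emph{root lattice} by
$$\Lt=\{\nu\in\Lambda\otimes\bbQ\mid w_\nu:=e^{u_\nu}\text{ is a rational function on }\widehat C_{\Qb}\}.$$
It contains $\Lambda$ with finite index. The value $w_\nu(P)$ at a ramification point is a non-zero algebraic number, well defined up to inversion.

\begin{thm}\label{thm:main}
Let $M$ be a one cusped hyperbolic $3$-manifold. With finitely many exceptions, a prime $p$ lies in $S_\Delta$ if and only if there are a ramification point $P$, a place $\fp$ of $\Qb$ above $p$, and a primitive element $\nu\in\Lt$ such that:
\begin{enumerate}
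\item $\theta_P$ is not a square in the completion $k(P)_\fp$,
\item the order of $\nu$ in $\Lt/\Lambda$ divides the multiplicative order of $w_\nu(P)$ modulo $\fp$.
\end{enumerate}
Moreover, $S_\Delta$ is either finite or contains a set of primes of positive density.
\end{thm}

Condition (1) is necessary for ramification at any algebraic character. Condition (2) is the new obstruction, and it is often automatic.

\begin{cor}\label{cor:main}
Let $M$ have one cusp and assume one of the following:
\begin{enumerate}
\item[(a)] $\Lt/\Lambda$ is cyclic,
\item[(b)] $\Delta=\Gamma$, some slope is null-homologous in $M$, and no odd prime divides the degrees of all peripheral trace functions on $C$.
\end{enumerate}
Then $S_\Delta$ agrees, up to finitely many primes, with the set of primes over which the algebra of some irreducible character in $C(\Qb)$ ramifies. In particular, $S_\Delta$ is finite if and only if $\cA_\Delta$ extends over $C$.
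\end{cor}

For a knot in $S^3$, hypothesis (b) only concerns the degrees. Under it, the conjecture of Chinburg--Reid--Stover therefore holds up to finitely many primes. For once punctured torus bundles no hypothesis is needed, and the fillings can be named.

\begin{thm}\label{thm:bundle}
Let $M$ be a hyperbolic once punctured torus bundle with monodromy matrix $\Phi$. Let $M_p$ be the filling with cone angle $2\pi/p$ along the boundary of the fiber. For all but finitely many primes $p$ the following hold.
\begin{enumerate}
\item The algebra $A_\Gamma$ of $M_p$ ramifies above $p$ if and only if $\theta_P$ is a non-square in $k(P)_\fp$ for some ramification point $P$ of $\cA_\Gamma$ and some $\fp$ above $p$.
\item If $\Tr(\Phi)^2-4$ is not a square modulo $p$, then the invariant quaternion algebra of $M_p$ ramifies above $p$.
\end{enumerate}
In particular, $S_\Gamma$ is finite if and only if $\cA_\Gamma$ extends, and $S_{\Gtwo}$ is never finite.
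\end{thm}

This proves the first statement of Miller's conjecture. The algebra $\cA_{\Gtwo}$ answers \cite[Question 8.1]{Miller}, and part (2) explains the numerical observations which precede that question. On the other hand, Condition (2) of Theorem \ref{thm:main} cannot be dropped.

\begin{thm}\label{thm:counter}
\begin{enumerate}
\item For the once punctured torus bundle with monodromy $(RL^9)^3$, the algebra $\cA_\Gamma$ does not extend, but the algebras $A_\Gamma$ of the $d/0$-fillings ramify over only finitely many primes.
\item There is a one cusped hyperbolic $3$-manifold for which $\cA_\Gamma$ does not extend and $S_\Gamma$ is finite.
\end{enumerate}
\end{thm}

Thus the second statement of Miller's conjecture is false, and the first does not generalize to all one cusped manifolds.

With $n\ge2$ cusps, the curve $C$ is replaced by a variety of dimension $n$ and the ramification points by divisors. Wan \cite{Wan} has studied the extension problem for the arithmetic $2$-bridge links. In Theorem \ref{thm:several} we give conditions under which a ramified divisor forces $S_\Delta$ to have positive density, or even to be cofinite. Both extremes occur.

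\begin{thm}\label{thm:links}
\begin{enumerate}
\item For every $n\ge1$ there is a hyperbolic link in $S^3$ with $n$ components for which $S_\Gamma$ and $S_{\Gtwo}$ are empty.
\item For the link $6^2_2$, the set $S_{\Gtwo}$ contains all but finitely many primes.
\end{enumerate}
\end{thm}

Part (1) answers \cite[Question 8.7]{Miller}.

The strategy of specializing at cone fillings, and of controlling their Galois conjugates by irreducibility over cyclotomic fields, goes back to Rouse \cite{Rouse,Rouse2}. The irreducibility we need is a theorem of Dvornicich--Zannier and Zannier \cite{DZ,Zannier}. The difficulty is that a character ramifies at $\fp$ only if it meets a ramification point modulo $\fp$ with \emph{odd} multiplicity, and multiplicities of this kind are usually inaccessible. We force the multiplicity to be one by letting a power of $p$ divide the cone order, which makes the local filling equation Eisenstein. We then let the slope depend on $p$, which removes every congruence obstruction other than Condition (2).

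Section \ref{sec:background} contains background and Section \ref{sec:models} sets up the integral models. Section \ref{sec:produce} constructs ramified fillings for any number of cusps. The theorems are proved in Sections \ref{sec:main}--\ref{sec:several}, and Section \ref{sec:final} describes what remains open.

\section{Background}\label{sec:background}

We fix $\Qb\subset\bbC$ and write $e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\subsection{Dehn filling and complex length}

Let $M$ have $n\ge1$ cusps with peripheral subgroups $\Lambda_1,\dots,\Lambda_n$, and put $\Lambda=\bigoplus\Lambda_i$. A \emph{slope} is a primitive element of some $\Lambda_i$. Given slopes $\gamma_i\in\Lambda_i$ and positive integers $d_i$, the filling with coefficients $(d_i\gamma_i)$ has cone angle $2\pi/d_i$ along its $i^{th}$ core.

By Thurston's theorem \cite{Thurston,NZ}, a lift $\rho_0:\Gamma\to\SL_2(\bbC)$ of the holonomy lies in a holomorphic family of representations parametrized by a neighborhood $U$ of $0\in\bbC^n$. There are holomorphic functions $u_\gamma$ on $U$, additive in $\gamma\in\Lambda$ and vanishing at $0$, with the following properties.
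\begin{itemize}
\item An element $\gamma\in\Lambda_i$ has eigenvalues $\pm e^{u_\gamma/2}$, $\pm e^{-u_\gamma/2}$, with a common sign.
\item For any non-zero $\gamma_i\in\Lambda_i$, the functions $u_{\gamma_i}$ are coordinates at $0$.
\item There is an involution $j_i$ of $U$ which negates $u_\gamma$ for $\gamma\in\Lambda_i$, and which preserves the character and the complex lengths at the other cusps.
\item If each $d_i\gamma_i$ avoids a finite subset of $\Lambda_i$, then the filling is hyperbolic and its holonomy occurs at a point where $u_{\gamma_i}=2\pi\sqrt{-1}/d_i$ for all $i$. We call such fillings \emph{long}.
\end{itemize}

\subsection{The two tautological algebras}

Let $I_g$ be the trace function of $g\in\Gamma$ on $U$. Put $K=K_\Delta=\bbQ(I_g\mid g\in\Delta)$ and $k=K\cap\Qb$. Let $X$ be the normalization of $\Spec\bbQ[I_g\mid g\in\Delta]$. This is a geometrically irreducible $k$-variety of dimension $n$, and for $n=1$ its smooth completion is $C$. The $K$-span of the image of $\Delta$ is the quaternion algebra $\cA=\cA_\Delta$. For $\Delta=\Gamma$ these are the objects of \cite{CRS,Miller}.

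We use the following facts from \cite[Ch.\ 3 and Thm 4.3.1]{MR}. Their proofs rely only on trace identities and the Skolem--Noether theorem, so they apply over function fields.
\begin{enumerate}
\item[(A1)] For $g,h\in\Delta$, the algebra $\cA$ has Hilbert symbol $(I_g^2-4,\ I_{[g,h]}-2)$ whenever both entries are non-zero.
\item[(A2)] The field $K_{\Gtwo}$ does not change if $\Gamma$ is replaced by a subgroup of finite index or by a non-elementary normal subgroup.
\item[(A3)] The extension $K_\Gamma/K_{\Gtwo}$ is Galois, and each of its automorphisms has the form $I_g\mapsto\epsilon(g)I_g$ for some $\epsilon\in\Hom(\Gamma,\pm1)$.
\end{enumerate}

If $\chi\in X(\Qb)$ is irreducible as a character of $\Delta$, let $A_\chi$ be its quaternion algebra over its trace field. One can choose $g,h$ so that both entries in (A1) are non-zero at $\chi$. Hence $\cA$ is unramified at $\chi$ and specializes to $A_\chi\otimes k(\chi)$. If $n=1$, the trace field equals $k(\chi)$ for all but finitely many $\chi$.

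The next lemma is essentially in \cite{CRS}.

\begin{lem}\label{lem:reducible}
Let $v$ be a discrete valuation of $K$ whose residue field $\kappa$ has characteristic zero, and suppose that $\cA$ has non-trivial tame symbol $\theta$ at $v$. Then each $I_g$, $g\in\Delta$, is integral at $v$. It reduces to $\psi(g)+\psi(g)^{-1}$, where $\psi$ is a homomorphism from $\Delta$ to the group of norm one elements of $\kappa(\sqrt\theta)$.
\end{lem}

\begin{proof}
The completion of $\cA$ is a division algebra whose valuation ring has residue field $\kappa(\sqrt\theta)$. Elements of reduced norm one lie in that ring, and $\psi$ is the reduction map.
\end{proof}

In particular, when $n=1$ the ramification points lie in $X$.

\subsection{The root lattice}

For $\nu\in\Lambda\otimes\bbQ$ put $w_\nu=e^{u_\nu}$. For $\gamma\in\Lambda_i$ put
$$J_\gamma=w_\gamma+w_\gamma^{-1}=I_{\gamma^2}\in K.$$
Let $\widehat K=\Qb K(w_\gamma\mid\gamma\in\Lambda)$. It is obtained from $\Qb K$ by adjoining one square root $\sqrt{J_\gamma^2-4}$ for each cusp, and its Galois group is generated by the $j_i$. Let $\widehat X$ be the normalization of $X_{\Qb}$ in $\widehat K$, and define
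$$\Lt=\{\nu\in\Lambda\otimes\bbQ\mid w_\nu\in\widehat K\}.$$
For $\nu\in\Lt$, both $w_\nu$ and its inverse are integral over the coordinate ring of $X$. Also $w_\nu$ is constant only when $\nu=0$. Thus $\Lt$ embeds in the finitely generated group of units on $\widehat X$ modulo constants, and $m=[\Lt:\Lambda]$ is finite. We fix a number field $k'\supset k$ over which $\widehat X$ and all these $w_\nu$ are defined.

\subsection{Galois conjugates of cone fillings}

A dominant, generically finite map from an irreducible variety to a torus satisfies the \emph{pull-back condition} if its pull-back under the $r^{th}$ power map is geometrically irreducible for every $r\ge1$.

\begin{thm}[\cite{Zannier}, Theorem 2.1; see also \cite{DZ}]\label{thm:Z}
Let $\pi:Y\to\bbG_m^n$ be a dominant, generically finite morphism defined over a number field $k'$ which satisfies the pull-back condition. There is a finite union $\cE$ of proper torsion cosets such that the fiber over each torsion point outside $\cE$ is finite and is a single orbit of $\Gal(\Qb/k'(\mu_\infty))$.
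\end{thm}

Here we have enlarged the set $\cE$ of \cite{Zannier}, using Laurent's theorem \cite{Laurent}, so that $\pi$ is finite and \'etale near every torsion point outside it.

Fix slopes $\gamma=(\gamma_1,\dots,\gamma_n)$ and put $\Lambda_\gamma=\Lt\cap\bigoplus\bbQ\gamma_i$. The functions $w_\nu$ define a dominant, generically finite morphism
$$\pi_\gamma:\widehat X\to\Hom(\Lambda_\gamma,\bbG_m).$$
If $w_\nu$ is an $r^{th}$ power in $\widehat K$, then $\nu/r\in\Lt$. By Kummer theory, $\pi_\gamma$ therefore satisfies the pull-back condition. Write $\cE_\gamma$ for its exceptional set. A long filling $(d_i\gamma_i)$ gives a point of $\widehat X$ over the torsion point
$$\tau_d:\ \sum\nu_i\gamma_i\longmapsto e\Big(\sum\nu_i/d_i\Big).$$

\begin{cor}\label{cor:conj}
If the filling $(d_i\gamma_i)$ is long and $\tau_d\notin\cE_\gamma$, then every point of $\pi_\gamma^{-1}(\tau_d)$ is algebraic, and its character is Galois conjugate to that of the filling.
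\end{cor}

\section{Integral models}\label{sec:models}

Let $D$ be a prime divisor of $X$ along which $\cA$ has non-trivial tame symbol. Choose a uniformizer $s\in K$ for $D$ and a unit $\theta\in K$ which lifts the symbol. Choose also slopes $\mu_i\in\Lambda_i$. If $n=1$ the slope is arbitrary. If $n\ge2$ we assume that each $J_{\mu_i}$ is non-constant on $D$ and that $J_{\mu_1},\dots,J_{\mu_{n-1}}$ are algebraically independent on $D$.

After shrinking and spreading out, we obtain an integer $N$ divisible by $6m$ and by the discriminant of $k'$, and a model $\cV$ over $\cO_k[1/N]$ of an affine open subset of $X$ meeting $D$, with the following properties.
\begin{enumerate}
\item[(M1)] Both $\cV$ and $\cD=\{s=0\}$ are smooth, $\cD$ is a model of an open subset of $D$, and $\theta$ is a unit. The class of $\cA\otimes(\theta,s)$ comes from $\Br(\cV)$.
\item[(M2)] The preimage of this open set in $\widehat X$ has a smooth model $\widehat\cV$ which is finite and flat over $\cV$, and on which each $w_\nu$, $\nu\in\Lt$, is a unit. If $n\ge2$, then $\widehat\cV\to\cV$ is \'etale and each $J_{\mu_i}^2-4$ is a unit.
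\item[(M3)] For $\gamma$ in a basis of each $\Lambda_i$, the restriction of $J_\gamma^2-4$ to $\cD$ is $\theta$ times a square.
\item[(M4)] The slopes $\mu_i$ are regular at every point of $\cD$ over a finite field.
\end{enumerate}
Here slopes $\gamma_i$ are called \emph{regular} at $\bar\chi\in\cD(\bbF_q)$ if, in the local ring of $\cV_{\bbF_q}$ at $\bar\chi$, the functions $f_i=J_{\gamma_i}-J_{\gamma_i}(\bar\chi)$ satisfy
$$(s,f_1,\dots,f_{n-1})=\fm,\qquad f_n\notin(f_1,\dots,f_{n-1}).$$

Property (M1) can be arranged because $\cA\otimes(\theta,s)$ is unramified at $D$, and (M3) follows from Lemma \ref{lem:reducible}. For (M4), note that $s,J_{\mu_1},\dots,J_{\mu_{n-1}}$ are \'etale coordinates at the generic point of $D$. Since all $n$ functions $J_{\mu_i}$ are algebraically independent on $X$, some derivative $\partial_s^rJ_{\mu_n}$ with $r\ge1$ is non-zero on $D$. We invert it and $r!$.

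When $n=1$, we do this for each of the finitely many ramified closed points, with one $N$. We also require that $C$ has a smooth proper model over $\cO_k[1/N]$ in which the $\cD$ are disjoint closed subschemes, and that $\cA$ extends over their complement. Finally, we require that the points of $\widehat\cV$ over $\cD$ are the reductions of the points of $\widehat X$ over the ramification points.

We call primes not dividing $N$ \emph{good}. A place $\fp$ of $\Qb$ above $p$ will be regarded as an embedding $\Qb\subset\Qb_p$.

\begin{lem}\label{lem:local}
Let $p$ be good and let $F\subset\Qb_p$ be a finite extension of $\bbQ_p$. Let $\chi\in X(\Qb)$ be an irreducible character defined over $F$.
\begin{enumerate}
\item If $\chi\in\cV(\cO_F)$, then $A_\chi\otimes F\cong(\theta(\chi),s(\chi))$.
\item If $n=1$ and $A_\chi\otimes F$ is a division algebra, then $\chi$ is congruent modulo $\fp$ to a ramification point $P$ for which $\theta_P$ is not a square in $k(P)_\fp$.
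\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:reducible}, $\chi$ does not lie on $D$. Part (1) now follows from (M1), because $\Br(\cO_F)=0$. The same vanishing shows in (2) that $\chi$ reduces into some $\cD$. By (1), $\theta(\chi)$ is then a non-square in the residue field of $F$. This field contains the residue field of $k(P)_\fp$, where $P$ is the ramification point with the same reduction as $\chi$.
\end{proof}

\section{Producing ramified fillings}\label{sec:produce}

We keep the notation of Section \ref{sec:models} and fix a place $\fp$ above a good prime $p$. An \emph{inert point} is a point $\bar\chi\in\cD(\bbF_q)$, with $\bbF_q\subset\Fb$, at which $\theta$ is not a square in $\bbF_q$, together with a point of $\widehat\cV(\Fb)$ above it. Evaluating the functions $w_\nu$ at the latter gives a homomorphism
$$\xi:\Lt\to\Fb^*.$$
By (M3), we have
\begin{equation}\label{eqn:unitary}
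\xi(\gamma)^{q+1}=1\qquad\text{for all }\gamma\in\Lambda.
\end{equation}

\begin{prop}\label{prop:eisenstein}
Let $\gamma_1,\dots,\gamma_n$ be slopes which are regular at an inert point $\bar\chi$. Let $d_i=d_i'p^{a_i}$ with $p\nmid d_i'$ and $1\le a_1<\dots<a_n$. If $n\ge2$, assume that every $d_i'>2$. Suppose that the filling $(d_i\gamma_i)$ is long, that $\tau_d\notin\cE_\gamma$, and that $\tau_d$ reduces to $\xi|_{\Lambda_\gamma}$ modulo $\fp$. Then the algebra $A_\Delta$ of this filling ramifies above $p$.
\end{prop}

\begin{proof}
Let $F_0$ be the unramified extension of $\bbQ_p$ with residue field $\bbF_q$. Write $\zeta_i=e(1/d_i)=\zeta_i'\epsilon_i$, where $\zeta_i'$ has order $d_i'$ and $\epsilon_i$ has order $p^{a_i}$. Put
$$\eta_i=\zeta_i+\zeta_i^{-1},\qquad\eta_i'=\zeta_i'+\zeta_i'^{-1}.$$
Since $\zeta_i'$ reduces to $\xi(\gamma_i)$, Equation \eqref{eqn:unitary} gives $\zeta_i'^{\,q+1}=1$. Hence $\eta_i'\in F_0$, and $\eta_i'$ reduces to $J_{\gamma_i}(\bar\chi)$.

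\medskip
\noindent\textbf{Claim.} \emph{There is a totally ramified extension $E$ of $F_0$ containing every $\eta_i$, in which $\eta_n-\eta_n'$ has valuation $1$, while $p$ and the $\eta_i-\eta_i'$ with $i<n$ have valuation at least $2$.}

\smallskip
If $\zeta_n'=\pm1$, then $n=1$ and we take $E=F_0(\epsilon_1+\epsilon_1^{-1})$. Here $\eta_1-\eta_1'=\pm(\epsilon_1+\epsilon_1^{-1}-2)$ is a uniformizer, and the ramification index is at least $2$ because $p\ge5$.

Otherwise, let $E$ be the fixed field of the involution of $F_0(\mu_{q+1},\epsilon_n)$ which inverts $\mu_{q+1}$ and $\epsilon_n$. This involution is non-trivial on the residue field. So $E/F_0$ is totally ramified, with the same ramification index as $F_0(\epsilon_n)/F_0$. It contains every $\eta_i$, and the claim follows from the identity
$$\eta_i-\eta_i'=(\epsilon_i-1)(\zeta_i'-\zeta_i'^{-1}\epsilon_i^{-1}),$$
whose last factor is a unit.

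\medskip
Put $z_i=J_{\gamma_i}-\eta_i'$. By regularity, the completed local ring of $\cV_{\cO_{F_0}}$ at $\bar\chi$ is $\cO_{F_0}[[s,z_1,\dots,z_{n-1}]]$. Write $z_n=G(s,z_1,\dots,z_{n-1})$. The constant term of $G$ is divisible by $p$, and by regularity $G(s,0,\dots,0)$ is non-zero modulo $p$. Consider
$$g(s)=G(s,\eta_1-\eta_1',\dots,\eta_{n-1}-\eta_{n-1}')-(\eta_n-\eta_n')\in\cO_E[[s]].$$
By the claim, $g(0)$ is a uniformizer of $E$ and $g$ is non-zero modulo the maximal ideal of $\cO_E$. By Weierstrass preparation, $g$ is a unit times an Eisenstein polynomial. It therefore has a root which is a uniformizer of a totally ramified extension $F$ of $E$.

We obtain a point $\chi\in\cV(\cO_F)$ reducing to $\bar\chi$, with $J_{\gamma_i}(\chi)=\eta_i$ for all $i$ and with $s(\chi)$ a uniformizer. The residue field of $F$ is still $\bbF_q$, so $(\theta(\chi),s(\chi))$ is a division algebra over $F$.

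It remains to identify $\chi$. By (M2), it lifts to a point $\hat\chi$ which reduces to the chosen point of $\widehat\cV$. Then $w_{\gamma_i}(\hat\chi)=\zeta_i^{\pm1}$. If $\zeta_i'\ne\pm1$, reduction modulo $\fp$ shows that the sign is $+$. In the remaining case $n=1$. If the sign is $-$, we apply to $\hat\chi$ and $F$ an element of the inertia group which inverts $\epsilon_1$. This fixes $k'$ and does not change reductions. So we may assume that $w_{\gamma_i}(\hat\chi)=\zeta_i$ for all $i$.

For $\nu\in\Lambda_\gamma$, the numbers $w_\nu(\hat\chi)$ and $\tau_d(\nu)$ now have the same $m^{th}$ power and the same reduction. As $p\nmid m$, they are equal. By Corollary \ref{cor:conj}, $\chi$ is Galois conjugate to the character of the filling. By Lemma \ref{lem:local}(1), $A_\chi\otimes F$ is a division algebra, so $A_\chi$ ramifies at a place above $p$.
\end{proof}

The congruence between $\tau_d$ and $\xi$ involves specific roots of unity. We now show that, when the slopes may vary, only their orders matter.

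\begin{defn}
An inert point is \emph{fillable} if there are slopes $\beta_i\in\Lambda_i$ and elements $\omega_i\in\Fb^*$ of orders $md_i'$, with $d_i'>2$ when $n\ge2$, such that
$$\xi\Big(\sum\nu_i\beta_i\Big)=\prod\omega_i^{m\nu_i}\qquad\text{whenever }\sum\nu_i\beta_i\in\Lt.$$
The exponents $m\nu_i$ are integers because $m\Lt\subset\Lambda$.
\end{defn}

\begin{prop}\label{prop:fillable}
If there is a fillable inert point at $\fp$, then $p\in S_\Delta$.
\end{prop}

\begin{proof}
Put $N'=m\cdot|\xi(\Lt)|\cdot\prod d_i'$, which is prime to $p$. Choose integers $b_i$ prime to $N'$ so that $\omega_i^{b_i}$ is the reduction of $e(1/md_i')$. Given $B\ge1$, the Chinese remainder theorem provides slopes $\gamma_i$ with
$$\gamma_i\equiv b_i\beta_i\pmod{N'\Lambda_i},\qquad\gamma_i\equiv\mu_i\pmod{p^B\Lambda_i}.$$
Suppose that $\nu=\sum\nu_i\gamma_i$ lies in $\Lt$. It differs from $\sum\nu_ib_i\beta_i$ by an element of $(N'/m)\Lambda$, on which $\xi$ is trivial. Hence $\xi(\nu)$ is the reduction of $e(\sum\nu_i/d_i')$.

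We check that the $\gamma_i$ are regular when $B$ is large. In the local ring of $\widehat\cV$ modulo $\fp$ at the chosen point, $w_{\gamma_i}$ is congruent to a constant multiple of $w_{\mu_i}$ modulo $\fm^{p^B}$. If $n=1$, regularity only says that $J_{\gamma_1}$, or equivalently $w_{\gamma_1}$, is non-constant there. This follows from (M4). If $n\ge2$, the cover is \'etale and neither $\xi(\gamma_i)$ nor $\xi(\mu_i)$ is $\pm1$. For $\delta\in\{\gamma_i,\mu_i\}$, the function $J_\delta-J_\delta(\bar\chi)$ is then a unit times $w_\delta-\xi(\delta)$. So the ideals in the definition of regularity agree for $\gamma$ and $\mu$ modulo $\fm^{p^B}$, and (M4) again applies.

Fix such slopes and take $d_i=d_i'p^{a_i}$ with $p^{a_i}\equiv1\pmod{md_i'}$. Then $e(1/md_i)$ and $e(1/md_i')$ have the same reduction, so $\tau_d$ reduces to $\xi|_{\Lambda_\gamma}$. Let $a_1$ and all the differences $a_{i+1}-a_i$ tend to infinity. The filling becomes long, and for each non-zero $\nu\in\Lambda_\gamma$ the order of $\tau_d(\nu)$ tends to infinity. Thus eventually $\tau_d\notin\cE_\gamma$, and Proposition \ref{prop:eisenstein} applies.
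\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $M$ has one cusp. For a primitive $\nu\in\Lt$, let $m(\nu)$ be its order in $\Lt/\Lambda$, so that $m(\nu)\nu$ is a slope.

\begin{lem}\label{lem:necessary}
For all but finitely many fillings $\gamma\in\Lambda$ the following holds. Write $\gamma=d\nu$ with $\nu$ primitive in $\Lt$. If $A_\Delta(\gamma)$ ramifies above a good prime $p$, then Conditions (1) and (2) of Theorem \ref{thm:main} hold for this $\nu$ and for some $P$ and $\fp$.
\end{lem}

\begin{proof}
We may assume that the filling is long and that its trace field is the residue field $k(\chi)$ of its character. Extend the ramified place to a place $\fp$ of $\Qb$. Lemma \ref{lem:local}(2) gives a point $P\equiv\chi$ satisfying (1). The filling determines a lift of $\chi$ to $\widehat X$ at which $w_\nu=e(1/d)$, and this lift is congruent to a lift of $P$. So the order of $w_\nu(P)$ modulo $\fp$ is the prime-to-$p$ part of $d$. It is divisible by $m(\nu)$, because $d\nu\in\Lambda$ and $p\nmid m$.
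\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each filling ramifies over finitely many primes, so Lemma \ref{lem:necessary} proves necessity.

Conversely, let $P$, $\fp$, and $\nu$ satisfy (1) and (2) with $p$ good. The reduction of $P$, with a lift to $\widehat\cV$, is an inert point. Let $o$ be the order of $\xi(\nu)$, and choose an $(m/m(\nu))^{th}$ root $\omega$ of $\xi(\nu)$ whose order is $om/m(\nu)$. By (2) this order is divisible by $m$. The point is therefore fillable, with $\beta_1=m(\nu)\nu$ and $\omega_1=\omega$. Proposition \ref{prop:fillable} gives $p\in S_\Delta$.

Finally, suppose that $S_\Delta$ is infinite. Then (1) and (2) hold at some good place $\fp$. We may assume that, for a basis of $\Lt$, all conjugates of the values $w_\bullet(P)$ are units above $p$, and that the same is true of $\theta(P)$. Put $z=w_\nu(P)$, and let $Q$ be the order of the residue field of $\bbQ(z)$ at $\fp$. Choose $a$ larger than the $r$-adic valuation of $Q-1$ for every prime $r\mid m$. Let $L$ be the Galois closure over $\bbQ$ of
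$$k(P)\big(\sqrt{\theta(P)},\ \mu_{m^a},\ z^{1/m^a}\big).$$
It is unramified at $p$, provided that $p$ was taken unramified in $k(P)$.

The Frobenius element of $\fp$ in $\Gal(L/\bbQ)$ determines whether (1) holds. It also determines the $r$-part of the order of $z$ for each $r\mid m$. Indeed, consider its least power which fixes $z$. The action of this power on $\mu_{r^a}$ determines the exact power $r^b$ dividing $Q-1$. It multiplies $z^{1/r^b}$ by a root of unity congruent to $z^{(Q-1)/r^b}$, whose order is the $r$-part of the order of $z$. So (1) and (2) hold at every good unramified place with the same Frobenius element, and Chebotarev's theorem gives a set of positive density.
\end{proof}

The proof of Corollary \ref{cor:main} uses one more observation.

\begin{lem}\label{lem:sign}
Let $\Delta=\Gamma$ and let $l$ be a null-homologous slope. Then $l/2\in\Lt$, and $w_{l/2}(P)=-1$ at every ramification point.
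\end{lem}

\begin{proof}
The eigenvalues of peripheral elements lie in $\widehat K$, since $2\sinh(u_l/2)$ is the quotient of $w_l-w_l^{-1}$ by $\pm I_l$. By Calegari's theorem \cite[Cor 2.4]{Calegari}, $l$ has trace $-2$ under every lift of the holonomy. So $-w_{l/2}$ is an eigenvalue of $l$. By Lemma \ref{lem:reducible} this eigenvalue equals $\psi(l)^{\pm1}=1$ at $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Lemma \ref{lem:local}(2), apart from finitely many primes, Condition (1) is necessary for ramification at any irreducible algebraic character. By Chebotarev's theorem it holds for infinitely many primes as soon as there is a ramification point. So it suffices to show that Condition (2) can always be met.

In case (a), some primitive $\nu\in\Lt$ lies in $\Lambda$, and $m(\nu)=1$.

In case (b), the odd part of $\Lt/\Lambda$ is cyclic. Otherwise $\Lambda\subset r\Lt$ for an odd prime $r$, so that $r$ divides $\deg w_\gamma=2\deg I_\gamma$ for every $\gamma\in\Lambda$. Let $\nu_0=l/m(\nu_0)$ be the primitive element of $\Lt$ on the ray of $l$. By Lemma \ref{lem:sign}, the order of $w_{\nu_0}(P)$ modulo $\fp$ has the same $2$-part as $m(\nu_0)$. Choose a primitive $\nu$ which is congruent to $\nu_0$ modulo a large power of $2$ and which is trivial in the odd part of $\Lt/\Lambda$. Then $\nu$ satisfies (2).
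\end{proof}

\section{Once punctured torus bundles}\label{sec:bundles}

Let $M$ be a hyperbolic once punctured torus bundle with fiber group $F_2=\langle x,y\rangle$ and monodromy $\phi$. Let $l=[x,y]$, and choose the stable letter $t$ to commute with $l$. Put $T=\Tr(\Phi)$.

\subsection{Roots of the longitudinal eigenvalue}

We use a theorem of Heusener--Porti--Su\'arez \cite{HPS}. The Sol manifold obtained by filling $l$ carries a family of hyperbolic cone structures along the core, with cone angles $\alpha\in(0,2\pi)$. As $\alpha\to0$ these converge to the complete structure on $M$. As $\alpha\to2\pi$ their projective characters converge to the reducible character which is trivial on $F_2$ and has $I_{t^2}=T$. By local rigidity \cite{HK}, the whole path lies on the canonical component. Along it $u_l=\sqrt{-1}\,\alpha$.

\begin{lem}\label{lem:sol}
Let $\Delta=\Gtwo$. The endpoint of this path is a $\bbQ$-rational ramification point $P$ with symbol $T^2-4$. If $l/m_0$ is primitive in $\Lt$, then $m_0\mid4$ and $w_{l/m_0}(P)=e(\pm1/m_0)$.
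\end{lem}

\begin{proof}
After twisting by a sign character, the restrictions to $F_2$ of the characters along the path tend to the trivial character $o$ of the character variety $\mathbb{A}^3$ of $F_2$. They are fixed by $\phi$.

The tangent space at $o$ is the space of quadratic forms on $H_1(F_2,\bbQ)$, in such a way that the differential of $I_g$ is evaluation at the class of $g$. The $\Phi$-invariant forms are the multiples of one form of discriminant $T^2-4$. This number is not a square, so the form is anisotropic over $\bbQ$. Hence the fixed scheme of $\phi$ has a one dimensional tangent space at $o$. Since it contains a curve through $o$, it is smooth there, and this curve $Z$ is defined over $\bbQ$. Moreover $I_g-2$ is a uniformizer of $Z$ at $o$ for every $g\in F_2$ which is non-zero in $H_1(F_2,\bbZ)$.

By (A2), $K\subset\bbQ(Z)$. So $k=\bbQ$, and $o$ induces a rational point $P$ of $C$. The element $[t^2,x^2]\in F_2$ has class $2(\Phi^2-1)x\ne0$. The Hilbert symbol $(I_{t^2}^2-4,\ I_{[t^2,x^2]}-2)$ therefore has tame symbol $T^2-4$ at $P$.

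Put $w=w_{l/m_0}$. Following the path gives a point above $P$ at which $w=e(1/m_0)$. Let $K'=K(w_t)$, so that $\widehat K=\Qb K'$. Since $w^{m_0}\in K'$, each $\sigma\in\Gal(\widehat K/K')$ multiplies $w$ by a root of unity $\epsilon$. Now $\sigma$ commutes with $j_1$, and $j_1(w)=w^{-1}$. This forces $\epsilon=\epsilon^{-1}$, so $w^2\in K'$. The residue field of $K'$ above $P$ is the real field $\bbQ(\sqrt{T^2-4})$. Thus $e(2/m_0)$ is real and $m_0\mid4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
We apply Proposition \ref{prop:eisenstein} with the fixed slope $\gamma_1=\mu_1=l$ and with $d_1=p$. For large $p$ the filling is long and $\tau_p\notin\cE_l$. Let $l/m_0$ be primitive in $\Lt$. The reduction of $\tau_p(l/m_0)=e(1/m_0p)$ is a primitive $m_0^{th}$ root of unity. It is therefore enough to find an inert point at which $\xi(l/m_0)$ equals any prescribed primitive $m_0^{th}$ root of unity.

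For (2), use the point $P$ of Lemma \ref{lem:sol}. It is inert when $T^2-4$ is a non-square modulo $p$. Since $m_0\mid4$, its two lifts give all the primitive $m_0^{th}$ roots of unity.

For (1), necessity follows from Lemma \ref{lem:necessary}. For sufficiency take $\Delta=\Gamma$ and $w=w_{l/m_0}$. By (A3), the extension $\widehat K_\Gamma/\widehat K_{\Gtwo}$ has Galois group consisting of sign characters, and so $w^2\in\widehat K_{\Gtwo}$. Lemma \ref{lem:sol} then gives $m_0\mid8$. By Lemma \ref{lem:sign}, $m_0$ is even and $w(P)$ is a primitive $m_0^{th}$ root of unity at every ramification point $P$.

Changing the lift of $P$ inverts this root, which suffices if $m_0\le4$. If $m_0=8$, then $w\notin\widehat K_{\Gtwo}$, so some sign character sends $w$ to $-w$. It acts on $C$ as a $k$-automorphism and preserves the Hilbert symbol in (A1). Hence it carries inert ramification points to inert ramification points. Inversion and negation together act transitively on the primitive eighth roots of unity.

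The final assertion follows from Lemma \ref{lem:necessary} and Chebotarev's theorem.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $M_0$ be the bundle with monodromy $RL^9$, with group $\Gamma_0$ and peripheral subgroup $\Lambda_0=\langle t,l\rangle$. Here $T=11=3^2+2$. We use three results of \cite{Miller}.
\begin{itemize}
\item The tautological algebra of $M_0$ does not extend \cite[Thm 7.3]{Miller}.
\item A reducible character on the canonical component is either of Type A or has $I_t=\pm2$ \cite[\S3]{Miller}.
\item When $T-2$ is a square, the algebra extends over all characters of Type A \cite[Cor 4.2]{Miller}.
\end{itemize}
Together with Lemma \ref{lem:reducible}, these show that ramification points exist and that
\begin{equation}\label{eqn:trivial}
w_\gamma(P)=1\qquad\text{for every ramification point $P$ and every }\gamma\in\Lambda_0.
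\end{equation}

Let $M\to M_0$ be a one cusped cover of odd degree, with group $\Gamma$ and peripheral subgroup $\Lambda$. Its deformation space is the restriction of that of $M_0$. By (A2), $K_\Gamma$ contains $K_{\Gamma_0^{(2)}}$. No non-trivial sign character of $\Gamma_0$ is trivial on $\Gamma$, so (A3) gives $K_\Gamma=K_{\Gamma_0}$. Thus $M$ and $M_0$ have the same curve, the same tautological algebra, and the same lattice $\Lt$.

Consider a filling of $M$ along a slope which lies in $3\Lambda_0$. Let $\nu$ be the primitive element of $\Lt$ on its ray, and let $m_0$ be the order of $\nu$ modulo $\Lambda_0$. The order of $\nu$ modulo $\Lambda$ is divisible by $3m_0$, whereas $w_\nu(P)^{m_0}=1$ by Equation \eqref{eqn:trivial}. So Condition (2) fails for $\nu$. By Lemma \ref{lem:necessary}, all such fillings together ramify over only finitely many primes.

For (1), take the cyclic cover of degree $3$. Its stable letter is $t^3\in3\Lambda_0$.

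For (2), it suffices to find a one cusped cover of odd degree with $\Lambda\subset3\Lambda_0$. Up to conjugacy there are three surjections $f:F_2\to S_3$, and they are distinguished by their composites with the sign character. The matrix $\Phi$ has order $3$ modulo $2$, so $f\circ\phi^3$ is the conjugate of $f$ by some $g\in S_3$. Since $\phi$ fixes $l$, the element $g$ centralizes the $3$-cycle $f(l)$. Hence $g^3=1$ and $f\circ\phi^9=f$.

Extend $f$ to $\langle F_2,t^9\rangle$ by $f(t^9)=1$, and let $\Gamma$ be the preimage of a subgroup of order $2$. It has index $27$ in $\Gamma_0$, and $\Gamma\cap\Lambda_0=\langle t^9,l^3\rangle$ has index $27$ in $\Lambda_0$. The corresponding cover therefore has one cusp, and $\Lambda\subset3\Lambda_0$.
\end{proof}

\section{Manifolds with several cusps}\label{sec:several}

\subsection{Ramified divisors}

\begin{thm}\label{thm:several}
Let $M$ have $n\ge2$ cusps. Let $D$ be a prime divisor of $X$, with constant field $k_D$, along which $\cA_\Delta$ has tame symbol $\theta$. Suppose that there are slopes $\mu_i\in\Lambda_i$ such that the $J_{\mu_i}$ are non-constant on $D$ and generate a field of transcendence degree $n-1$ there.
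\begin{enumerate}
\item If $\theta$ is not a square on $D\times_{k_D}\bbR$ for some real place of $k_D$, then $S_\Delta$ contains a set of primes of positive density.
\item If $\theta$ is not a square on $D\times_{k_D}\bbC$ and $\Lambda_\mu=\bigoplus\bbZ\mu_i$, then $S_\Delta$ contains all but finitely many primes.
\end{enumerate}
\end{thm}

For a link in $S^3$ and $\Delta=\Gamma$, the meridians satisfy the transcendence condition automatically. Indeed, $D$ consists of reducible characters by Lemma \ref{lem:reducible}, and these are determined up to finite ambiguity by the meridional traces.

\begin{proof}
Reorder the cusps so that Section \ref{sec:models} applies. By the Lang--Weil estimates there is a constant $c$ with the following property. At a place of $k_D$ of large residue characteristic, with residue field $\bbF_q$, each level set of each $J_{\mu_i}$ has at most $cq^{n-2}$ points in $\cD(\bbF_q)$.

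In case (2), Lang--Weil also gives at least $q^{n-1}/3$ inert points at every such place. So one of them has $\xi(\mu_i)\ne\pm1$ for all $i$. Let $d_i'>2$ be the order of $\xi(\mu_i)$, and let $\omega_i$ be an $m^{th}$ root of $\xi(\mu_i)$ of order $md_i'$. Since $\Lambda_\mu=\bigoplus\bbZ\mu_i$, this point is fillable. Proposition \ref{prop:fillable} applies.

In case (1), fix a large integer $a$. Either $\theta$ is geometrically a non-square, or it is a square times a constant $c_0\in k_D$ which is negative at the given real place. Take a Galois number field containing $k_D$, $\mu_{m^a}$, and in the second case $\sqrt{c_0}$. Consider the places whose Frobenius element in this field is a complex conjugation over the given real place. They lie over a set of primes $p$ of positive density, they have degree one in $k_D$, and they satisfy $p\equiv-1\pmod{m^a}$. For large $p$ there are at least $p^{n-1}/3$ inert points in $\cD(\bbF_p)$.

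By Equation \eqref{eqn:unitary}, $\xi(\mu_i)$ lies in the cyclic group of order $p+1$. For a prime $r\mid m$, at most $(p+1)/2^a$ elements of this group have order prime to $r$. If $a$ was chosen large, there is thus an inert point at which every $\xi(\mu_i)$ has order $d_i'>2$ divisible by all primes $r\mid m$.

Extend $\xi|_{\Lambda_\mu}$ in any way to $\bigoplus\frac1m\bbZ\mu_i$, which is possible because $\Fb^*$ is divisible. Let $\omega_i$ be the value at $\mu_i/m$. Since $\omega_i^m$ has order $d_i'$ and every prime factor of $m$ divides $d_i'$, the order of $\omega_i$ is $md_i'$. So the point is fillable, and Proposition \ref{prop:fillable} applies.
\end{proof}

\subsection{The proof of Theorem \ref{thm:links}}

\begin{proof}[Proof of Theorem \ref{thm:links}(1)]
We use Kawauchi's imitation theory \cite{Kaw1,Kaw2}. It provides a hyperbolic link in $S^3$ with $n$ components, and a map from its exterior to that of the unlink with the following two properties. The map is a homeomorphism on the boundary, and its lifts to all covers are homology equivalences. In particular, $\Gamma$ surjects onto the free group of rank $n$ with perfect kernel $\Pi$.

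Let $M(\gamma)$ be any closed hyperbolic filling. The quotient of its orbifold fundamental group by the image of $\Pi$ is the group of the corresponding filling of the unlink. This is a free product of cyclic groups, so it is not isomorphic to a cocompact Kleinian group. Hence $\Pi$ has non-trivial image under the holonomy.

As $\Pi\subset\Gtwo$, its image in $\SL_2(\bbC)$ is a non-trivial perfect group of norm one elements of $A_\Delta(\gamma)$. The norm one group of a quaternion division algebra over a $p$-adic field is prosolvable, so it has no non-trivial perfect subgroup. Therefore $A_\Delta(\gamma)$ is unramified at every finite place.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(2)]
Let $a,b$ be the two meridians generating the group of $6^2_2$. In this proof write $x=I_a$, $y=I_b$, $z=I_{ab}$, and
$$\kappa=I_{[a,b]}-2=x^2+y^2+z^2-xyz-4.$$
By \cite{Harada}, the canonical component is the absolutely irreducible surface
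$$z^4-xyz^3+(x^2+y^2-3)z^2-xyz+1=0.$$
Its defining polynomial equals $z^2\kappa+z^2-xyz+1$.

Parametrize $\{\kappa=0\}$ by the eigenvalues $\alpha,\beta$ of $a,b$, with $z=\alpha\beta+(\alpha\beta)^{-1}$. The equation of the surface restricts to
$$\alpha^2+\alpha^{-2}+\beta^2+\beta^{-2}=1.$$
This curve is smooth and non-degenerate with respect to its Newton polygon, so it is absolutely irreducible. It double covers a divisor $D$ along which $\kappa$ vanishes to order one. By (A1), the symbol of $\cA_\Gamma$ along $D$ is $x^2-4=(\alpha-\alpha^{-1})^2$. This is geometrically a non-square on $D$, since its square root defines the irreducible double cover. As $\cA_\Gamma$ is the base change of $\cA_{\Gtwo}$, the latter has a geometrically non-trivial symbol along the image of $D$. Both meridional traces are non-constant there.

Now take $\Delta=\Gtwo$. To apply Theorem \ref{thm:several}(2), we must show that $\Lambda_{(a,b)}=\bbZ a\oplus\bbZ b$. The surface has degree $4$ over the $(x,y)$-plane and is preserved by all four sign characters. So $\Qb K$ has degree $4$ over $\Qb(x^2,y^2)$, and $\widehat K$ has degree $4$ over $\Qb(w_a,w_b)$. By Kummer theory the index of $\bbZ a\oplus\bbZ b$ in $\Lambda_{(a,b)}$ divides $4$.

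If this index were not $1$, then one of $w_{a/2}$, $w_{b/2}$, $w_{(a+b)/2}$ would lie in $\widehat K$. Summing over the group generated by $j_1,j_2$ would put $x$, $y$, or $xy$ in $\Qb K$. None of these functions is invariant under all sign characters, so this is impossible.
\end{proof}

\section{Some final remarks}\label{sec:final}

Our results have three limitations.

First, the fillings constructed in Section \ref{sec:produce} are orbifolds, as in the work of Rouse and in Miller's conjecture. For the invariant algebra one may pass to a manifold cover, but that cover is no longer a filling of $M$. The necessity in Theorem \ref{thm:main} applies to all fillings. We have not proved sufficiency using only manifold fillings.

\begin{qtn}
Under what conditions on $M$ do the manifold fillings account for a subset of $S_\Delta$ of positive density?
\end{qtn}

Second, the example in Theorem \ref{thm:counter}(2) is a proper cover, and we do not know whether the same phenomenon can occur for a knot. By Corollary \ref{cor:main}, a negative answer to the following question would remove the hypothesis on degrees for all knots in $S^3$.

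\begin{qtn}
Is there a hyperbolic knot in $S^3$ and an odd prime $r$ such that all peripheral eigenvalues are $r^{th}$ powers in $\widehat K$?
\end{qtn}

Third, with several cusps we have sufficient conditions and examples, but no exact criterion. Theorem \ref{thm:several} does not treat divisors on which the peripheral traces degenerate. Nor does it treat ramification which appears only after resolving the singularities of $X$, which cannot occur for curves.

\begin{qtn}
For a manifold with several cusps, is $S_\Delta$ always either finite or of positive lower density?
\end{qtn}

\end{document}
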